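\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\newcommand{\ot}{\otimes}

\begin{document}

\title{Truncated polynomial extensions as matrix algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16S10; Secondary 16S50, 16S80}
\keywords{Twisting maps, truncated polynomial rings, matrix algebras}

\begin{abstract}
We give a short proof of the classification theorem of Guccione, Guccione and Valqui for non commutative truncated polynomial extensions. We construct these extensions inside a full matrix algebra, so that associativity needs no verification. This also determines them up to isomorphism. We include a self-contained proof of the same authors' obstruction theorem for upper triangular extensions.
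\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be an algebra over a commutative ring $k$, and let $C:=k[y]/\langle y^n\rangle$ with $n\ge2$. A \emph{non commutative truncated polynomial extension} of $A$ is a twisted tensor product $A\ot_sC$. Its elements are the polynomials $\sum_{j<n}a_jy^j$, and its product is governed by a commutation rule
$$
ya=\sum_{j=0}^{n-1}\gamma_j(a)y^j\qquad(a\in A).
$$
The problem is to decide which families of maps $\gamma_j\colon A\to A$ occur. Questions of this kind were studied in \cite{C} and \cite{JLNS} when the second factor is a product of copies of $k$, and in \cite{GGV1} when it is a polynomial or power series algebra. The truncated case is the subject of the paper \cite{GGV} by J.~A.~Guccione, J.~J.~Guccione and C.~Valqui. Their classification concerns the extensions in which
\begin{itemize}
\item[-] for some $h\ge2$, the $h$-th power of $\gamma_0$ is zero and the image of its $(h-1)$-th power contains an invertible element,
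\item[-] $B:=\ker\gamma_0$ is central in $A$,
\item[-] $y$ commutes with $B$.
\end{itemize}
In this situation $h$ divides $n$, and \cite[Theorem~3.2]{GGV} says that $\gamma_h,\gamma_{2h},\dots$ are free parameters. They can be any $B$-linear maps that vanish at $1$, and together with $\gamma_0$ they determine the extension.

The only earlier proof known to us is the original one. It defines the remaining $\gamma_j$ recursively and then verifies the axioms of a twisting map, by an induction with five steps at each stage, which rests on a preliminary study of the block shape of the coefficients of $y^ia$. We start instead from an algebra that is already associative, namely
$$
D:=\End_R(A\ot_BR)\simeq M_h(R),\qquad\text{where }R:=B[t]/\langle t^{n/h}\rangle.
$$
For every suitably normalized lift $Y\in D$ of $\gamma_0$, the powers of $Y$ form a left $A$-basis of $D$, and so $Y$ defines an extension. Adding $t^l\phi$ to $Y$ adds $\phi$ to $\gamma_{lh}$ and leaves the earlier maps unchanged. Hence the parameters can be adjusted one at a time. The complete argument consists of Lemma~\ref{basis} and the proof of Theorem~\ref{classification}, and it uses no result of \cite{GGV}. It also shows that every extension in the family is isomorphic to $M_h(R)$.

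Two ideas are taken from \cite{GGV}: the basis $b_0,\dots,b_{h-1}$ of $A$ over $B$ (Lemma~2.9 there), and the evaluation of the Product law at these elements to obtain uniqueness (Propositions~2.7 and~2.18 there). The isomorphism with a matrix algebra is stated in \cite[Proposition~3.6]{GGV} for the case in which $B$ is a field and $h=n$; see also \cite[Example~2.9]{O}. For general criteria that recognize matrix rings through nilpotent elements, see \cite{AAR} and \cite{LL}. The representations in \cite[Theorem~1.10]{GGV} and \cite{A} serve a different purpose from ours, since they embed an extension that is already given into $M_n(A)$.

The other principal result of \cite{GGV}, its Theorem~4.1, deals with the case $\gamma_0=0$. Its original proof is already short, and our claim of simplification concerns the classification. For completeness we prove that theorem too, again by working with operators.

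Throughout, algebras are associative and unital, maps are $k$-linear, and $\ot$ means $\ot_k$. The numbering of results in \cite{GGV} is that of its arXiv version.

Section~1 fixes the notation. Section~2 constructs the twisting maps attached to lifts, and Section~3 proves the classification. Section~4, which is independent of Sections~2 and~3, treats the case $\gamma_0=0$.

\section{Preliminary facts}

We first recall the definitions, and then record two immediate consequences of associativity.

\subsection{Twisted tensor products}
A \emph{twisted tensor product} of $A$ with $C$ is an algebra structure on $A\ot C$ for which $a\mapsto a\ot1$ and $c\mapsto1\ot c$ are algebra maps and $(a\ot1)(1\ot c)=a\ot c$. It is determined by the map
$$
s\colon C\ot A\to A\ot C,\qquad s(c\ot a):=(1\ot c)(a\ot1),
$$
and is denoted by $A\ot_sC$. The maps $s$ that arise in this way are the \emph{twisting maps}. For the equivalent axiomatic definition, see \cite{CSV}.

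\begin{remark}\label{factorization}
Let $D$ be an algebra having $A$ as a subalgebra. Suppose that $Y\in D$ satisfies $Y^n=0$, and that $1,Y,\dots,Y^{n-1}$ is a basis of $D$ as a left $A$-module. Transporting the product of $D$ along the bijection $a\ot y^j\mapsto aY^j$ gives a twisted tensor product of $A$ with $C$.
\end{remark}

\subsection{The coefficients of a twisting map}
Given a twisting map $s$, define maps $\gamma^i_j\colon A\to A$, for $i\ge0$ and $0\le j<n$, by the equalities
$$
y^ia=\sum_{j=0}^{n-1}\gamma^i_j(a)y^j\qquad\text{in }A\ot_sC.
$$
We abbreviate $\gamma_j:=\gamma^1_j$. Clearly $\gamma_j(1)=\delta_{1j}$. Comparing coefficients in $y(ab)=(ya)b$ gives the \emph{Product law}
\begin{equation}\label{product}
\gamma_j(ab)=\sum_{i=0}^{n-1}\gamma_i(a)\gamma^i_j(b).
\end{equation}
Left multiplication by $y$ is a right $C$-linear operator on $A\ot C$. As an element of $\End_k(A)\ot C$ it is $\Gamma:=\sum_j\gamma_jy^j$, and $\Gamma^i=\sum_j\gamma^i_jy^j$. Therefore
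\begin{equation}\label{dependence}
\text{the maps $\gamma^i_j$ ($i\ge0$) depend only on $\gamma_0,\dots,\gamma_j$.}
\end{equation}
In particular, the $\gamma_j$ determine $s$, and $\gamma^i_0$ is the $i$-th power of $\gamma_0$.

\section{A family of factorizations of a matrix algebra}

In this section $n=mh$ with $h\ge2$, and $g\colon A\to A$ is a map such that:
\begin{itemize}
\item[-] $B:=\ker g$ is a subalgebra of the center of $A$, and $g$ is $B$-linear,
\item[-] $g^h=0$, and $q:=g^{h-1}(x)$ is invertible for some $x\in A$.
\end{itemize}
Our goal is to produce twisting maps with $\gamma_0=g$.

We have $q\in B$. Also $q^{-1}\in B$, because $g(q^{-1})q=g(1)=0$. After replacing $x$ by $xq^{-1}$, we may assume that $g^{h-1}(x)=1$. Put
$$
b_r:=g^{h-1-r}(x)\quad(0\le r<h),\qquad\text{so that $b_0=1$ and $g^r(b_r)=1$.}
$$
If $a\in\ker g^{r+1}$, then $g^r(a)$ is the only $\beta\in B$ with $a-\beta b_r\in\ker g^r$. By induction on $r$ it follows that $b_0,\dots,b_{h-1}$ is a $B$-basis of $A=\ker g^h$. Set
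$$
R:=B[t]/\langle t^m\rangle,\qquad V:=A[t]/\langle t^m\rangle,\qquad D:=\End_R(V)\simeq M_h(R).
$$
We regard $A$ as a subalgebra of $D$, acting by left multiplication. Thus $Ta$ denotes a product in $D$, while $T(a)=(Ta)(1)$ denotes a value in $V$. Note that $R$ is central in $D$.

An element of $D$ is given by its values at the $b_r$, and these are arbitrary. So the maps $\lambda_0,\dots,\lambda_{n-1}\colon D\to A$, defined by
$$
\lambda_{lh+r}(T):=\text{the coefficient of $t^l$ in $T(b_r)$}\qquad(0\le l<m,\ 0\le r<h),
$$
are the components of an isomorphism of left $A$-modules $D\simeq A^n$. Since $b_0=1$,
\begin{equation}\label{shift}
\lambda_{lh+r}(T)=\lambda_{lh}(Tb_r).
\end{equation}

\begin{definition}
A \emph{lift} of $g$ is an element $Y\in D$ such that
$$
Y(1)=tx\qquad\text{and}\qquad Y(a)\in g(a)+tV\quad\text{for all }a\in A.
$$
\end{definition}

Lifts exist: one is given by $Y(b_0):=tx$ and $Y(b_r):=b_{r-1}$ for $r>0$.

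\begin{lemma}\label{basis}
If $Y$ is a lift of $g$, then $\lambda_i(Y^j)=\delta_{ij}$ whenever $j\ge i$. Consequently $Y^n=0$, the powers $1,Y,\dots,Y^{n-1}$ form a left $A$-basis of $D$, and
\begin{equation}\label{triangular}
\lambda_i\Bigl(\sum_{j=0}^{n-1}a_jY^j\Bigr)=a_i+\sum_{j<i}a_j\lambda_i(Y^j)\qquad\text{for all }a_0,\dots,a_{n-1}\in A.
\end{equation}
\end{lemma}

\begin{proof}
Since $Y$ reduces to $g$ modulo $t$, we have
$$
Y^r(b_r)\in1+tV,\qquad Y^h(V)\subseteq tV,\qquad Y^h(1)=tY^{h-1}(x)\in t+t^2V.
$$
By the last two relations, $Y^h$ maps $t^l+t^{l+1}V$ into $t^{l+1}+t^{l+2}V$. Hence
$$
Y^{lh+r}(b_r)\in t^l+t^{l+1}V.
$$
As $Y(1)\in tV$, this gives $Y^j(b_r)\in t^{l+1}V$ for all $j>lh+r$, which proves the first assertion. The others follow from it, because all the coordinates of $Y^n$ vanish and the matrix $\bigl(\lambda_i(Y^j)\bigr)_{0\le i,j<n}$ is unitriangular.
\end{proof}

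By Remark~\ref{factorization}, each lift $Y$ defines a twisting map $s_Y$ with $A\ot_{s_Y}C\simeq D$. Its coefficients are given by
$$
Ya=\sum_{j=0}^{n-1}\gamma_j(a)Y^j.
$$
By \eqref{triangular}, $\gamma_0(a)=\lambda_0(Ya)=g(a)$. Since $B$ is central in $D$, the $\gamma_j$ are $B$-linear, and $s_Y(c\ot b)=b\ot c$ for all $c\in C$ and $b\in B$.

\section{The classification for $\gamma_0\ne0$}

We now prove the main theorem. Apart from the final isomorphism, its statement is that of \cite[Theorem~3.2]{GGV}.

\begin{theorem}\label{classification}
Let $n=mh$ with $h\ge2$, and let $g_0,\dots,g_{m-1}\colon A\to A$ be maps that vanish at $1$. Suppose that:
\begin{itemize}
\item[-] $B:=\ker g_0$ is a subalgebra of the center of $A$, and each $g_l$ is $B$-linear,
\item[-] $g_0^h=0$, and $g_0^{h-1}(x)$ is invertible for some $x\in A$.
\end{itemize}
Then exactly one twisting map $s\colon C\ot A\to A\ot C$ satisfies $\gamma_{lh}=g_l$ for $0\le l<m$. For this map, $s(c\ot b)=b\ot c$ for all $c\in C$ and $b\in B$, and
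$$
A\ot_sC\simeq M_h\bigl(B[t]/\langle t^m\rangle\bigr).
$$
\end{theorem}

\begin{proof}
We apply Section~2 with $g:=g_0$. It suffices to find a lift $Y$ such that $s_Y$ satisfies $\gamma_{lh}=g_l$ for all $l$, and to show that no other twisting map does so.

\smallskip
\noindent\emph{Existence.} Every lift has $\gamma_0=g_0$. Let $1\le l<m$, and suppose that $Y$ is a lift with $\gamma_{uh}=g_u$ for all $u<l$. The map $\phi:=g_l-\gamma_{lh}$ is $B$-linear, and $\phi(1)=0$ because $lh>1$. Extending $\phi$ to $V$ by $R$-linearity, we obtain another lift
$$
Z:=Y+t^l\phi.
$$
Let $\gamma'_j$ be the coefficients of $s_Z$. For every $j\ge1$,
$$
Z^j-Y^j\in t^lD\qquad\text{and}\qquad(Z^j-Y^j)(1)=t\,(Z^{j-1}-Y^{j-1})(x)\in t^{l+1}V.
$$
Hence $\lambda_i(Z^j)=\lambda_i(Y^j)$ for all $i\le lh$ and all $j$. On the other hand,
$$
\lambda_i(Za)=\lambda_i(Ya)\quad\text{for }i<lh,\qquad\text{and}\qquad\lambda_{lh}(Za)=\lambda_{lh}(Ya)+\phi(a).
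$$
Now apply \eqref{triangular} to $Ya=\sum_j\gamma_j(a)Y^j$ and to $Za=\sum_j\gamma'_j(a)Z^j$, for $i=0,\dots,lh$ in turn. We get $\gamma'_i=\gamma_i$ for $i<lh$, and $\gamma'_{lh}=\gamma_{lh}+\phi=g_l$. After $m-1$ such corrections we reach the required lift.

\smallskip
\noindent\emph{Uniqueness.} Let $Y$ be this lift, and let $s'$ be any twisting map whose coefficients satisfy $\gamma'_{lh}=g_l$ for all $l$. We assume that $\gamma'_j=\gamma_j$ for $j<p$, and prove that $\gamma'_p=\gamma_p$. This holds by hypothesis if $h\mid p$, so let $p=lh+r$ with $0<r<h$. Fix $a\in A$ and put
$$
T:=\sum_i\bigl(\gamma'_i(a)-\gamma_i(a)\bigr)Y^i\in D.
$$
For $j<p$, the maps $\gamma^i_j$ are the same for $s'$ and $s_Y$, by \eqref{dependence}. So, by the Product law for both twisting maps, the coefficient of $Y^j$ in $Tb_r$ is
$$
\sum_i\bigl(\gamma'_i(a)-\gamma_i(a)\bigr)\gamma^i_j(b_r)=\gamma'_j(ab_r)-\gamma_j(ab_r)=0.
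$$
Thus both $T$ and $Tb_r$ involve only the powers $Y^j$ with $j\ge p$. Since $lh<p$, formulas \eqref{triangular} and \eqref{shift} give
\[
\gamma'_p(a)-\gamma_p(a)=\lambda_p(T)=\lambda_{lh}(Tb_r)=0.\qedhere
\]
\end{proof}

The same argument shows that the theorem accounts for every extension in the family described in the introduction.

\begin{corollary}\label{converse}
Let $A\ne0$, and let $s'\colon C\ot A\to A\ot C$ be a twisting map with coefficients $\gamma'_j$. Put $g:=\gamma'_0$ and $B:=\ker g$. Suppose that:
\begin{itemize}
\item[-] $g^h=0$ and $g^{h-1}(x)$ is invertible, for some $h\ge2$ and $x\in A$,
\item[-] $B$ is central in $A$,
\item[-] $s'(c\ot b)=b\ot c$ for all $c\in C$ and $b\in B$.
\end{itemize}
Then $h\mid n$, and $s'$ is the map given by Theorem~\ref{classification} for $g_l:=\gamma'_{lh}$.
\end{corollary}

\begin{proof}
By \eqref{product}, $\gamma'_j(ab)=\gamma'_j(a)b$ for $a\in A$ and $b\in B$. So $B$ is a subalgebra and the $\gamma'_j$ are $B$-linear. It only remains to prove that $h\mid n$.

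Choose a multiple $N>n$ of $h$, and set $\gamma'_j:=0$ for $j\ge n$. Let $Y$ be the lift constructed in the theorem for $N$ and the maps $g_l:=\gamma'_{lh}$. The uniqueness argument applies unchanged to each $p<n$, so $\gamma_j=\gamma'_j$ for $j<n$. Since $y^n=0$ in $A\ot_{s'}C$, it follows from \eqref{dependence} that $\gamma^n_j=0$ for $j<n$. If $n=lh+r$ with $0<r<h$, then $Y^nb_r$ involves only the powers $Y^j$ with $j\ge n$, and we reach the contradiction
\[
1=\lambda_n(Y^n)=\lambda_{lh}(Y^nb_r)=0.\qedhere
\]
\end{proof}

\begin{remark}
The hypotheses of the corollary are those of \cite[Section~3]{GGV}. A separate result, \cite[Proposition~2.16]{GGV}, which we neither use nor reprove, says that the third can be weakened to $s'(C\ot B)\subseteq B\ot C$ when $h$ is cancelable in $B$. This weakening is not possible in general. Let $k$ be a field of characteristic $2$, and let $A:=k[u,x]/\langle u^2,x^2\rangle$. The derivation $\partial:=\partial_x+t\partial_u$ of $A':=A[t]/\langle t^2\rangle$ has square zero, so $y^2-t$ is central in the Ore extension $A'[y;\partial]$. The quotient by this element is an extension with $n=4$, $h=2$ and $B=k[u]/\langle u^2\rangle$. It satisfies the weaker condition, but $yu=uy+y^2$.
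\end{remark}

\begin{example}
Let $A:=k[x]/\langle x^2\rangle$, $h:=2$ and $n:=4$, with $g(1):=0$ and $g(x):=1$. For $\mu\in k$, consider the lift given by $Y(1):=tx$ and $Y(x):=1+\mu tx$. Evaluating at $1$ and at $x$, we find that $Yx+xY=1+\mu tx$ and $Y^2=t+\mu tY$. Hence $t=Y^2-\mu Y^3$, and the extension with $\gamma_2(x)=\mu x$ is given by
$$
yx=1-xy+\mu xy^2-\mu^2xy^3.
$$
For every $\mu$ it is isomorphic to $M_2(k[t]/\langle t^2\rangle)$.
\end{example}

\section{The upper triangular case}

In this section we write $C_n:=k[y]/\langle y^n\rangle$ and prove \cite[Theorem~4.1]{GGV}. A twisting map is \emph{upper triangular} if $\gamma_0=0$. In that case $\alpha:=\gamma_1$ is an algebra endomorphism, by \eqref{product}. Let ${}_\alpha A_{\alpha^n}$ be $A$ with the bimodule structure $a\cdot b\cdot c:=\alpha(a)b\alpha^n(c)$, and let $d$ be the Hochschild coboundary with coefficients in this bimodule.

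\begin{theorem}\label{obstruction}
Let $s_n\colon C_n\ot A\to A\ot C_n$ be an upper triangular twisting map. Put
$$
\gamma^i_n:=\sum_{\substack{u_1,\dots,u_i\ge1\\u_1+\dots+u_i=n}}\gamma_{u_1}\circ\dots\circ\gamma_{u_i}\quad(i\ge2)\qquad\text{and}\qquad F(a\ot b):=\sum_{i=2}^{n-1}\gamma_i(a)\gamma^i_n(b).
$$
Then $F$ is a normalized $2$-cocycle with values in ${}_\alpha A_{\alpha^n}$. Given a map $\gamma_n\colon A\to A$, the maps $\gamma_0,\dots,\gamma_n$ are the coefficients of a twisting map $C_{n+1}\ot A\to A\ot C_{n+1}$ if and only if $F=-d\gamma_n$. In particular, $s_n$ extends to $C_{n+1}$ if and only if $[F]=0$ in $H^2(A,{}_\alpha A_{\alpha^n})$.
\end{theorem}

\begin{proof}
Either of the two conditions on $\gamma_n$ forces $\gamma_n(1)=0$, because $F(1\ot1)=0$ and $d\gamma_n(1\ot1)=\gamma_n(1)$. So let $\gamma_n$ be any map that vanishes at $1$. The algebra $E:=\End_k(A)\ot C_{n+1}$ acts faithfully on $A\ot C_{n+1}$, and contains $A$ as the left multiplications. In $E$ set
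$$
\Gamma:=\sum_{j=1}^n\gamma_jy^j\qquad\text{and}\qquad\Delta(a):=\Gamma a-\sum_{i=1}^n\gamma_i(a)\Gamma^i.
$$
Then $\Gamma^i=\sum_j\gamma^i_jy^j$, with $\Gamma^n=\alpha^ny^n$ and $\Gamma^{n+1}=0$. Also $\Gamma^i(1)=y^i$. This shows that $F$ is normalized, and that the coefficients of an operator $\sum_{i=0}^na_i\Gamma^i$ are determined by its value at $1$. By the Product law for $s_n$, only the coefficient of $y^n$ in $\Delta(a)(b)$ can be nonzero, and
\begin{equation}\label{defect}
\Delta(a)(b)=-(F+d\gamma_n)(a\ot b)\,y^n.
\end{equation}
If the $\gamma_j$ come from a twisting map, then $\Gamma$ is left multiplication by $y$, and so $\Delta=0$. Conversely, if $\Delta=0$, then $\sum_iA\Gamma^i$ is a subalgebra of $E$, and Remark~\ref{factorization} gives the required twisting map. In view of \eqref{defect}, this proves the equivalence.

To see that $F$ is a cocycle, take $\gamma_n:=0$ and let $P:=\sum_{i\ge2}A\Gamma^i$. Since $\Delta(a)\in y^nE$ and $\Gamma\in yE$, we have $\Delta(a)\Gamma=\Gamma\Delta(a)=0$. The vanishing of the first product gives $\Gamma A\Gamma^i\subseteq P$ for $i\ge1$, and that of the second then gives $\Gamma^2A\subseteq P$. Hence $PA\subseteq P$. Now $\Delta(a)\equiv\Gamma a-\alpha(a)\Gamma$ modulo $P$, and therefore
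$$
\alpha(a)\Delta(b)-\Delta(ab)+\Delta(a)b\in P.
$$
By \eqref{defect}, the value of this operator at $1$ is $-F(a\ot b)y^n$, so the operator equals $-F(a\ot b)\Gamma^n$. Evaluating it at $c\in A$, we obtain
$$
\alpha(a)F(b\ot c)-F(ab\ot c)+F(a\ot bc)=F(a\ot b)\alpha^n(c),
$$
which is the cocycle condition.
\end{proof}

\end{document}
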